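# Exact bounds on the low-energy ejection signal of impurities in Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ejection spectra of impurities in a Bose-Einstein condensate (BEC) show more weight below the polaron than the Chevy ansatz predicts. This excess has been attributed to low-lying states, most likely bipolarons. We prove that the ground state of a mobile impurity in an ideal BEC must itself produce an excess: at any interaction strength and mass ratio, its ejection spectrum obeys a pointwise lower bound set by the injection spectrum. For a narrow line of injection weight $w$, the bound at twice the polaron energy is $4/(2-w)^2$ times the Chevy result, and the implied excess is of the order of the reported one. For a pump-probe sequence, we prove that ejection weight is always displaced downward relative to injection weight, and that at long evolution times this is the only model-independent relation between the two. Finally, we derive the weak-coupling spectrum at any impurity concentration. At 20% it has a collective feature at twice the polaron energy, which shifts with concentration and can thereby be distinguished from a bipolaron.

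*Introduction—* Bose polarons are studied by injecting an impurity into an interacting state or by ejecting it from one [1–3]. Morgen *et al.* [4] recently applied pump-probe ejection spectroscopy to a $^{39}$K condensate. After subtracting the line shape of the Chevy ansatz [3,5], they found a signal below the polaron whose weight grows to about 0.2 near unitarity. It has no counterpart in injection, and they assigned it to low-lying states. Its weight led them to prefer bipolarons [6] to heavily dressed impurities [7,8].

This interpretation depends on how much low-energy signal the polaron produces by itself. For an immobile impurity in an ideal BEC, Drescher, Salmhofer, and Enss found the exact answer, a Lévy distribution [9]. For mobile impurities, there are variational, diagrammatic, and numerical spectra [10–12]. It is known that the ladder approximation leaves the recoiling impurity undressed [11], and a recent experiment has found clear effects beyond the Chevy ansatz [13]. Injection and ejection are also related by detailed balance [14], but at zero temperature that relation does not constrain the signal below the ground-state energy.

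Here we derive such a constraint for a mobile impurity, without truncating the number of excitations. We then treat the pump-probe sequence and the finite impurity concentration. The results show that the two observations used to infer low-lying states, an excess over the Chevy line shape and an excess over the injection spectrum, occur without them.

*Model and spectra—* We set $\hbar=1$. The impurity has mass $M$, and the BEC has density $n$ and boson mass $m$. As in the line shape used in Ref. [4], the BEC is ideal and the ejected atom is free. The density of states of an impurity-boson pair with reduced mass $m_r$ is $\rho(\epsilon)=(2m_r)^{3/2}\sqrt\epsilon\,\theta(\epsilon)/4\pi^2$.

The ejection frequency $\omega$ is the initial minus the final energy. For a polaron energy $E_P<0$, define $x=\omega/E_P-1$ and $\lambda=|E_P|\rho(|E_P|)/n$. The Chevy ejection spectrum, normalized to unit area, is a line of weight $Z_P$ at $x=0$ plus the continuum [3,4]

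$$
|E_P|A_{\rm Ch}(\omega)=Z_P\lambda\frac{\sqrt x}{(1+x)^2},\qquad x>0. \tag{1}
$$

We describe the Feshbach resonance by the two-channel Hamiltonian [7]

$$
\begin{aligned}
H={}&\sum_{\mathbf k}\epsilon_k b^\dagger_{\mathbf k}b_{\mathbf k}+\sum_{\mathbf p}\frac{p^2}{2M}c^\dagger_{\mathbf p}c_{\mathbf p}+\sum_{\mathbf p}\Big[\frac{p^2}{2(M+m)}+\nu_0\Big]d^\dagger_{\mathbf p}d_{\mathbf p}\\
&-g\sum_{\mathbf p}\Big[d^\dagger_{\mathbf p}\Big(\sqrt n\,c_{\mathbf p}+\frac1{\sqrt V}\sum_{\mathbf k}c_{\mathbf p-\mathbf k}b_{\mathbf k}\Big)+{\rm h.c.}\Big].
\end{aligned} \tag{2}
$$

Here $b$, $c$, and $d$ annihilate a noncondensed boson, the impurity, and a closed-channel dimer, $\epsilon_k=k^2/2m$, and $V$ is the volume. The parameters $g>0$ and $\nu_0$ set the scattering length $a$ and the resonance width, and both are arbitrary.

Let $E$ be the exact ground-state energy at zero momentum. The injection spectrum $A_{\rm inj}$ vanishes below $E$. It determines the exact Green's function and self-energy there,

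$$
G(\omega)=\int d\nu\,\frac{A_{\rm inj}(\nu)}{\omega-\nu}=\frac1{\omega-\Sigma(\omega)},\qquad\omega<E. \tag{3}
$$

*Lower bound on the low-energy signal—* Our main result is that the ejection spectrum of the ground state satisfies, for $\omega<E$,

$$
\boxed{\,A_{\rm ej}(\omega)\ \ge\ \frac{G(\omega)^2}{n}\int_\omega^{E}d\omega'\,\Sigma(\omega')^2\,\rho(\omega'-\omega)\,A_{\rm ej}(\omega')\,} \tag{4}
$$

This and the following results are derived in the Supplementary Material. Equation (4) contains only the two spectra, the density, and the reduced mass, and it does not depend on how $A_{\rm ej}$ is normalized. It states that weight at any frequency forces weight at all lower frequencies, because the ejected impurity can leave one more excited boson behind.

Equation (1) follows from the right-hand side of Eq. (4) by keeping only a line at $\omega'=E$, where $\Sigma(E)=E$, and replacing $G(\omega)$ by the free propagator $1/\omega$. Both steps lower the result, the second strictly, since $\omega<\Sigma(\omega)<0$. Thus Eq. (1) underestimates the continuum at every frequency, even when it is supplied with the exact energy and residue.

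*Extracting the minimal weight—* The bound can be expressed through two integrated weights. Choose a reference energy $E_P<0$ and a relative width $y\ge0$. Let $w>0$ be the injection weight at or below $E_P$, and let $W$ be the ejection weight at or above $(1+y)E_P$. Then, for $x>y$,

$$
|E_P|A_{\rm ej}(\omega)\ge W\lambda\,\frac{S(y)^2\sqrt{x-y}}{[1+x-S(x)]^2},\qquad S(x)=\frac{w}{w+(1-w)x}. \tag{5}
$$

No quasiparticle pole is assumed, so Eq. (5) also applies when the residue vanishes, as expected in an ideal BEC [9,15]. Pulse broadening and trap averaging are positive operations and preserve the inequality.

Now suppose that the observed polaron is the ground state, so that there are no low-lying states. Suppose also that its intrinsic width is small compared to $|E_P|$, as in the fits of Ref. [4]. For $y\to0$ and equal line weights $W=Z_P$, Eqs. (1) and (5) give

$$
\frac{A_{\rm ej}(2E_P)}{A_{\rm Ch}(2E_P)}\ge\frac4{(2-w)^2}. \tag{6}
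$$

In Ref. [4], the lack of injection weight above the polaron was taken as evidence against a continuum origin of the signal. Equation (6) shows the opposite trend. The more the injection weight is concentrated in the line, the larger is the minimal ejection continuum.

Table I gives the minimal excess $X$ over Eq. (1), integrated over $\omega<2E_P$ and divided by the line weight. This is the region excluded from the polaron fits of Ref. [4]. For $w\to1$,

$$
X=\Big(\frac32-\frac\pi4\Big)\lambda\simeq0.38\,\Big(\frac{|E_P|}{E_n}\Big)^{3/2}. \tag{7}
$$

The last form holds for $M=m$, with $k_n=(6\pi^2n)^{1/3}$ and $E_n=k_n^2/2m$.

| $1/k_na$ | $E_P/E_n$ | $Z_P$ | Eq. (6), $w=Z_P$ | $X$, $w=Z_P$ | $X$, $w\to1$ |
|---|---|---|---|---|---|
| $-1$ | $-0.31$ | 0.88 | 3.17 | 0.040 | 0.06 |
| $-0.5$ | $-0.44$ | 0.81 | 2.80 | 0.055 | 0.11 |
| $-0.35$ | $-0.50$ | 0.77 | 2.66 | 0.061 | 0.13 |
| $-0.2$ | $-0.58$ | 0.73 | 2.49 | 0.067 | 0.17 |
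| $0$ | $-0.71$ | 0.67 | 2.25 | 0.075 | 0.23 |

TABLE I. The bound for equal masses and a narrow line. Ladder values of $E_P$ and $Z_P$ stand in for measured line parameters, since the ladder energy matches the peaks of Ref. [4]. They are not exact ground-state values.

The minimal excess grows with the interaction strength and is of the order of the reported weight. The comparison is not a fit, because Ref. [4] integrates over its scan range and normalizes to the total signal. It does show that subtracting Eq. (1) cannot isolate the population of a second state.

*Comparison with injection spectroscopy—* The pump does not prepare the ground state, so we next consider the actual sequence. At $t=0$, the pump places one impurity in the ground state $|0\rangle$ of the Hamiltonian $H_0\ge0$ without impurity interactions, where $H_0|0\rangle=0$. The medium may now be trapped and interacting. A weak probe has a real envelope $f(t)$ with $\int f^2dt=1$.

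Let $F_{\rm ej}(\omega)$ and $F_{\rm inj}(\omega)$ be the weights below $\omega$ in ejection and injection spectra taken with the same envelope. If losses and the closed-channel fraction are negligible, then for every interaction strength, evolution time, and pulse shape,

$$
F_{\rm ej}(\omega)\ge F_{\rm inj}(\omega),\qquad\int d\omega\,[F_{\rm ej}-F_{\rm inj}]=\int dt\,f(t)^2\langle H_0\rangle_t. \tag{8}
$$

This is an exact form of Stokes's rule for fluorescence. Ejection has extra low-energy weight whenever the impurity excites the medium at all.

Equation (8) has a converse. Take any two normalized spectral densities on a bounded interval that obey its ordering. There is then a pair $H,H_0$ that reproduces both at long evolution times, and for which $H$ has no state below the edge of the injection spectrum. A comparison of the two spectra therefore cannot establish low-lying states without a microscopic model.

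*Comparison with heavily dressed impurities—* The ejection spectrum of any ground state of Eq. (2) lies at $\omega\le E$ and integrates to the open-channel fraction. The residue fixes only the share located exactly at $E$. The exact spectrum of Ref. [9], for example, has zero residue and unit weight. The signal from a dressed state is thus set by its population and by the part of its continuum inside the scan range. A small residue alone does not disfavor it relative to a bipolaron.

*Comparison to bipolarons—* Reference [4] proposes varying the impurity concentration to separate these possibilities. We therefore solve the pump-probe problem for equal masses and arbitrary medium and impurity densities $n_1$ and $n_2$. The solution is exact to first order in $\lambda=2\sqrt{n_1|a|^3/\pi}$ at fixed $E_Pt$ and $\eta=\sqrt{n_2/n_1}$, where now $E_P=4\pi an_1/m<0$. Equation (S12) gives it for any pulse. For a long pulse, the stable modes of the mixture contribute

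$$
|E_P|A_{\rm ej}(\omega)=\frac\lambda2\sum_\pm\frac1{(x\pm2\eta)\sqrt{x\pm\eta}},\qquad x>2\eta. \tag{9}
$$

Unstable density modes add further positive weight, centered at $0<x<2\eta$.

For $\eta\to0$, Eq. (9) becomes $\lambda x^{-3/2}$, which equals the bound (5) for $w,W\to1$ and $y\to0$. The enhanced continuum is therefore present after the pump as well as in the ground state. The weak-coupling limit of Ref. [9] has the same value, so the prefactor in Eq. (4) cannot be increased. Equation (9) is independent of the evolution time, consistent with the absence of a rise time in Ref. [4].

At finite concentration, the continuum is multiplied by $1+\frac{43}{8}\eta^2/x^2+\dots$. The correction is linear in $n_2$, just as a small bipolaron fraction would be. Moreover, the spectrum piles up at

$$
\omega_*=E_P\big(1+2\sqrt{n_2/n_1}\big), \tag{10}
$$

where the divergence is rounded by the pulse. At 20% concentration, $\eta=1/2$ and $\omega_*=2E_P$. No bound state enters this result. Growth of the signal with concentration is therefore not sufficient evidence for bipolarons. The position is a better test: $\omega_*$ approaches $E_P$ as $\sqrt{n_2}$, whereas a bipolaron threshold stays below $E_P$ by the binding energy.

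In conclusion, we have obtained an exact lower bound on the ejection continuum of a mobile Bose polaron, the complete model-independent relation between injection and long-time pump-probe spectra, and the weak-coupling spectrum at finite concentration. Together they give the background against which low-lying states must be identified. For relaxed impurities, Eq. (4) is also a direct test, since a *deficit* of low-energy weight shows that the probed state is not the ground state of the model.

We have not shown that low-lying states are absent. States below the Chevy energy are expected variationally [7,8], and deciding whether they contribute requires a new analysis of the data. Equation (4) neglects boson repulsion and loss. Equation (9) is controlled only while $\lambda e^{2\eta|E_P|t}\ll1$, so it is a qualitative guide at the strong couplings of Ref. [4]. The decay of the signal at long evolution times remains unexplained.

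## Supplementary Material

### Sign structure of the ground state

The proof of Eq. (4) uses two standard tools of polaron theory, Perron-Frobenius positivity and the commutation of annihilation operators through $H$ [16]. We work in a periodic box with boson momenta $0<|\mathbf k|<\Lambda$. The argument holds for every $g$, $\nu_0$, and $\Lambda$, so it does not depend on how the cutoff is removed.

Let $Q=(\mathbf k_1,\dots,\mathbf k_N)$ list the excited bosons, with total momentum $\mathbf K_Q$ and kinetic energy $\mathcal E_Q$. At total momentum $\mathbf P$, the basis states are $|c;Q\rangle$ and $|d;Q\rangle$, in which the impurity or the dimer carries momentum $\mathbf P-\mathbf K_Q$. Then

$$
H(\mathbf P)=D(\mathbf P)-U,\qquad U=g\,|d\rangle\langle c|\Big(\sqrt n+\frac1{\sqrt V}\sum_{\mathbf k}b_{\mathbf k}\Big)+{\rm h.c.}, \tag{S1}
$$

where $D$ is diagonal. The spectrum is discrete and bounded below. The matrix elements of $U$ are nonnegative and connect all basis states. By the Perron-Frobenius theorem, the ground state $\psi$ of $H(\mathbf 0)$ is unique and all its components are positive.

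With $b_Q=b_{\mathbf k_1}\cdots b_{\mathbf k_N}$, define

$$
\alpha_Q=\langle c;\emptyset|b_Q|\psi\rangle,\qquad\beta_Q=\langle d;\emptyset|b_Q|\psi\rangle,\qquad\omega_Q=E-\mathcal E_Q-\frac{K_Q^2}{2M}.
$$

The golden rule gives

$$
A_{\rm ej}(\omega)=\sum_{N\ge0}\frac1{N!}\sum_{\mathbf k_1\dots\mathbf k_N}\alpha_Q^2\,\delta(\omega-\omega_Q). \tag{S2}
$$

This spectrum is supported at $\omega\le E$, and its integral is the open-channel fraction.

### Self-energy of a recoiling impurity

Label $|c;\emptyset\rangle$ by $0$. Whenever all denominators are positive, define

$$
|\Sigma(\mathbf P,z)|=\sum_{l\ge1}\ \sum_{i_1,\dots,i_l\ne0}\frac{U_{0i_1}U_{i_1i_2}\cdots U_{i_l0}}{\prod_{j=1}^l[D_{i_j}(\mathbf P)-z]}, \tag{S3}
$$

which is a sum of nonnegative terms.

Deleting the state $0$ from $H(\mathbf 0)$ raises its lowest eigenvalue strictly above $E$. For $z\le E$, the matrix $(D-z)^{-1/2}U(D-z)^{-1/2}$ on the remaining states therefore has its largest eigenvalue below one. Its entries are nonnegative, so its norm is also below one. Hence Eq. (S3) converges at $\mathbf P=0$ and equals $-\Sigma(z)$ of Eq. (3). In particular, $|\Sigma(\omega)|\le|\Sigma(E)|=|E|$, and

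$$
|G(\omega)|^{-1}=|\omega|-|\Sigma(\omega)|>0\qquad(\omega<E).
$$

Recoil is controlled by the inequality

$$
|\Sigma(\mathbf P,z)|\ge|\Sigma(z-P^2/2M)|. \tag{S4}
$$

To prove it, write each inverse denominator in Eq. (S3) as $\int_0^\infty d\tau_j\,e^{-\tau_j(D_{i_j}-z)}$. In the $j$th intermediate state,

$$
D_{i_j}(\mathbf P)=D_{i_j}(\mathbf 0)+\frac{P^2}{2M_j}-\frac{\mathbf P\cdot\mathbf K_j}{M_j},\qquad M_j\in\{M,M+m\}.
$$

Average each term with the term in which all boson momenta are reversed. The two have the same numerator and the same $D_{i_j}(\mathbf 0)$. The factor that depends on $\mathbf P$ becomes

$$
e^{-\sum_j\tau_jP^2/2M_j}\cosh\Big(\sum_j\tau_j\frac{\mathbf P\cdot\mathbf K_j}{M_j}\Big)\ge e^{-\sum_j\tau_jP^2/2M}.
$$

Integrating over the $\tau_j$ gives Eq. (S4).

### Proof of the spectral bound

Equation (S1) implies

$$
b_{\mathbf k}H(\mathbf P)=[H(\mathbf P-\mathbf k)+\epsilon_k]\,b_{\mathbf k}-\frac g{\sqrt V}|c\rangle\langle d|.
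$$

Apply this $N$ times to $H(\mathbf 0)\psi=E\psi$. With $\phi=b_Q\psi$ and $z=E-\mathcal E_Q$, we obtain

$$
[D(-\mathbf K_Q)-z]\,\phi=U\phi+\frac g{\sqrt V}|c\rangle\langle d|\sum_{j=1}^Nb_{Q\setminus j}\psi, \tag{S5}
$$

where $Q\setminus j$ omits $\mathbf k_j$. All components of $\phi$ and of the right-hand side are positive. Hence every $D_i(-\mathbf K_Q)-z$ is positive.

For the components $i\ne0$, drop the last term of Eq. (S5):

$$
\phi_i\ge\frac{U_{i0}\,\alpha_Q+\sum_{i'\ne0}U_{ii'}\phi_{i'}}{D_i(-\mathbf K_Q)-z}.
$$

Iterating this inequality and discarding the nonnegative remainder generates the partial sums of Eq. (S3). The state $0$ couples only to $|d;\emptyset\rangle$, so

$$
g\sqrt n\,\beta_Q=\sum_iU_{0i}\phi_i\ge|\Sigma(-\mathbf K_Q,z)|\,\alpha_Q\ge|\Sigma(\omega_Q)|\,\alpha_Q. \tag{S6}
$$

The last step uses Eq. (S4).

The component $i=0$ of Eq. (S5) reads

$$
|\omega_Q|\,\alpha_Q=g\sqrt n\,\beta_Q+\frac g{\sqrt V}\sum_j\beta_{Q\setminus j}.
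$$

Using Eq. (S6) for every $\beta$ gives, for $N\ge1$,

$$
\alpha_Q\ge\frac{|G(\omega_Q)|}{\sqrt{nV}}\sum_{j=1}^N|\Sigma(\omega_{Q\setminus j})|\,\alpha_{Q\setminus j}. \tag{S7}
$$

Let $h\ge0$ be a smooth test function with compact support in $(E-\Lambda^2/2m,\,E)$. Square Eq. (S7), drop the nonnegative cross terms, and insert the result into Eq. (S2). The $N$ choices of $j$ contribute equally, and relabeling gives

$$
\int hA_{\rm ej}\,d\omega\ge\frac1n\sum_{N\ge0}\frac1{N!}\sum_{\mathbf k_1\dots\mathbf k_N}\Sigma(\omega_Q)^2\alpha_Q^2\ \frac1V\sum_{\mathbf k}(hG^2)(\omega_{Q\cup\mathbf k}). \tag{S8}
$$

Keep only those $Q$ for which $\omega_Q$ lies above the lower end of the support of $h$. Their momenta $\mathbf K_Q$ are bounded. Since $|G|\le(E-\omega)^{-1}$ and $|G'|\le(E-\omega)^{-2}$, the sum over $\mathbf k$ equals its integral up to a uniform error $O(V^{-1/3})$. Momenta beyond the cutoff fall outside the support of $h$.

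Completing the square gives

$$
\omega_{Q\cup\mathbf k}=\omega_Q+\frac{m_rK_Q^2}{2M^2}-\frac{(\mathbf k+m_r\mathbf K_Q/M)^2}{2m_r}.
$$

The integral over $\mathbf k$ is therefore

$$
\int d\omega\,hG^2\,\rho\Big(\omega_Q+\frac{m_rK_Q^2}{2M^2}-\omega\Big)\ge\int d\omega\,hG^2\,\rho(\omega_Q-\omega),
$$

because $\rho$ is nondecreasing. The last expression vanishes for the omitted $Q$, so they can be restored. By Eq. (S2), the sum over $Q$ is then an integral over $A_{\rm ej}(\omega')$. The accumulated error is $O(V^{-1/3})$, since $|\Sigma|\le|E|$ and the total weight is at most one. As $h$ is arbitrary, Eq. (4) follows in the thermodynamic limit. ∎

### Bound in terms of line weights

The injection spectrum has unit weight and mean $\langle c;\emptyset|H|c;\emptyset\rangle=0$. Its part at or below $E_P$ has weight $w$ and a centroid $-e$ with $e\ge|E_P|$. The remainder then has centroid $we/(1-w)$. For $\omega<E$, Jensen's inequality applied to each part gives

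$$
|G(\omega)|\ge\frac w{|\omega|-e}+\frac{1-w}{|\omega|+we/(1-w)}.
$$

The right-hand side increases with $e$, so we may set $e=|E_P|$:

$$
|E_PG(\omega)|\ge\frac wx+\frac{(1-w)^2}{1+(1-w)x}=\frac1{1+x-S(x)}. \tag{S9}
$$

Equivalently, $|\Sigma(\omega)|\ge|E_P|S(x)$, which extends to $\omega=E$ by continuity.

Now restrict the integral in Eq. (4) to $\omega'\ge(1+y)E_P$. There $|\Sigma(\omega')|\ge|E_P|S(y)$ and $\rho(\omega'-\omega)\ge\rho(|E_P|)\sqrt{x-y}$. This proves Eq. (5). Equation (6) follows from $S(1)=w$. A width $y=0.1$ lowers it by at most 14% for $w\ge2/3$.

For $y\to0$, the minimal excess below $2E_P$ is $X=\lambda[J(w)-J(0)]$, where

$$
J(w)=\int_1^\infty\frac{\sqrt x\,dx}{[1+x-S(x)]^2}=2w^2+\frac{(1-w)^3}{2-w}+(1-w)^{3/2}(1+3w)\arctan\frac1{\sqrt{1-w}}.
$$

The values $J(0)=\frac12+\frac\pi4$ and $J(1)=2$ give Eq. (7). Table I uses the equal-mass ladder results

$$
\kappa^2(\kappa-1/a)=4\pi n,\qquad E_P=-\frac{\kappa^2}m,\qquad\lambda=\frac{\kappa}{\pi(\kappa-1/a)},\qquad Z_P=\frac1{1+\pi\lambda/2}.
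$$

### Pump-probe spectra

To lowest order in the probe amplitude, the normalized signals are

$$
I_{\rm inj}(\omega)=\frac1{2\pi}\Big\|\int dt\,f\,e^{i\omega t}e^{-iHt}|0\rangle\Big\|^2,\qquad I_{\rm ej}(\omega)=\frac1{2\pi}\Big\|\int dt\,f\,e^{i(\omega+H_0)t}e^{-iHt}|0\rangle\Big\|^2. \tag{S10}
$$

Let $H_0|j\rangle=E_j|j\rangle$, and define

$$
p_j(\nu)=\frac1{2\pi}\Big|\int dt\,f\,e^{i\nu t}\langle j|e^{-iHt}|0\rangle\Big|^2.
$$

Then $I_{\rm inj}(\omega)=\sum_jp_j(\omega)$ and $I_{\rm ej}(\omega)=\sum_jp_j(\omega+E_j)$. Since $E_j\ge0$,

$$
F_{\rm ej}(\omega)-F_{\rm inj}(\omega)=\sum_j\int_\omega^{\omega+E_j}p_j(\nu)\,d\nu\ge0.
$$

Integrating over $\omega$ gives $\sum_jE_j\int p_j\,d\nu$, which equals $\int dt\,f^2\langle H_0\rangle_t$ by Parseval's theorem. This proves Eq. (8).

For the converse, let $A$ and $B$ be the prescribed injection and ejection densities, with cumulative weights $F_B\ge F_A$. Define the quantile map

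$$
T(\nu)=\inf\{\omega:F_B(\omega)\ge F_A(\nu)\}.
$$

It carries $A$ into $B$. The function $v(\nu)=\nu-T(\nu)$ is bounded and nonnegative almost everywhere with respect to $A$.

On $L^2(A\,d\nu)$, let $|0\rangle$ be the constant function, let $H$ be multiplication by $\nu$, and set

$$
H_0=(1-|0\rangle\langle0|)\,v(H)\,(1-|0\rangle\langle0|).
$$

Then $H_0\ge0$ and $H_0|0\rangle=0$. The injection spectrum is $A$, and the spectrum of $H$ is the support of $A$.

The difference $H_0-v(H)$ has finite rank, so $e^{iH_0s}-e^{iv(H)s}$ is compact by Duhamel's formula. By the Riemann-Lebesgue lemma, $e^{-iHt_0}|0\rangle$ tends weakly to zero as the evolution time $t_0\to\infty$. For a pulse $f(t)=f_0(t-t_0)$ of finite duration, remove the overall unitary $e^{i(\omega+H_0)t_0}$ from Eq. (S10). In the limit, $H_0$ can then be replaced by $v(H)$, and

$$
I_{\rm ej}(\omega)\to\frac1{2\pi}\int d\nu\,A(\nu)\,|\tilde f_0(\omega-T(\nu))|^2=\frac1{2\pi}\int d\omega'\,B(\omega')\,|\tilde f_0(\omega-\omega')|^2,
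$$

where $\tilde f_0$ is the Fourier transform of $f_0$. This is $B$ broadened by the pulse. ∎

### Finite impurity concentration

The pump leaves two uniform condensates with no excitations. We keep only the interspecies contact interaction. Its bare strength is $u=u_0+u_0^2\int_{\mathbf k}1/2\epsilon_k+\dots$, where $u_0=4\pi a/m$ and $\int_{\mathbf k}=\int d^3k/(2\pi)^3$.

When time and length are measured in units of $1/|E_P|$ and $(m|E_P|)^{-1/2}$, the action is proportional to $1/\lambda$. The first order in $\lambda$ is therefore the one-loop, or Bogoliubov, order. Write

$$
\psi_1=e^{-iu_0n_2t}(\sqrt{n_1}+b),\qquad\psi_2=e^{-iE_Pt}(\sqrt{n_2}+c),\qquad\Delta=u_0\sqrt{n_1n_2}=\eta E_P.
$$

The usual normal modes of the mixture [17], $\gamma_\pm=(c\pm b)/\sqrt2$, obey $i\dot\gamma_{\mathbf k}=\epsilon_k\gamma_{\mathbf k}\pm\Delta(\gamma_{\mathbf k}+\gamma^\dagger_{-\mathbf k})$. The solution is

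$$
\gamma_{\pm,\mathbf k}(t)=[\dot s_\pm-i(\epsilon_k\pm\Delta)s_\pm]\,\gamma_{\pm,\mathbf k}\mp i\Delta s_\pm\,\gamma^\dagger_{\pm,-\mathbf k}, \tag{S11}
$$

with $s_\pm(t)=\sin(\Omega_\pm t)/\Omega_\pm$ and $\Omega_\pm^2=\epsilon_k(\epsilon_k\pm2\Delta)$. Taking expectation values in the initial vacuum gives

$$
\langle c^\dagger_{\mathbf k}(t')c_{\mathbf k}(t)\rangle=\frac{\Delta^2}2\sum_\pm s_\pm(t')s_\pm(t),\qquad\langle(b+b^\dagger)c\rangle=-\frac\Delta2\sum_\pm\int_{\mathbf k}(\epsilon_ks_\pm^2+is_\pm\dot s_\pm).
$$

Insert the second result into $i\partial_t\langle\psi_2\rangle=u\langle\psi_1^\dagger\psi_1\psi_2\rangle$, and use that $\langle\psi_1^\dagger\psi_1\rangle=n_1$ is conserved. The frequency of the impurity condensate is shifted by

$$
\delta E(t)=-\frac{E_P^2}{2n_1}\sum_\pm\int_{\mathbf k}\Big(\epsilon_ks_\pm^2+is_\pm\dot s_\pm-\frac1{2\epsilon_k}\Big).
$$

An atom ejected with momentum $\mathbf k$ has energy $\epsilon_k$. To first order in $\lambda$, the signal per impurity is thus

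$$
\begin{aligned}
I_{\rm ej}(\omega)={}&\frac1{2\pi}\Big|\int dt\,f(t)\,e^{i(\omega-E_P)t-i\int_0^t\delta E\,dt'}\Big|^2\\
&+\frac{E_P^2}{4\pi n_1}\sum_\pm\int_{\mathbf k}\Big|\int dt\,f(t)\,e^{i(\omega-E_P+\epsilon_k)t}s_\pm(t)\Big|^2.
\end{aligned} \tag{S12}
$$

As a check, the weight that ${\rm Im}\,\delta E$ removes from the first term equals the weight of the second.

Modes with imaginary $\Omega_\pm$ have $\epsilon_k<2|\Delta|$. They give a nonnegative contribution centered at $\omega=E_P-\epsilon_k$, and their amplitudes grow at a rate of at most $|\Delta|$.

Modes with real $\Omega_\pm$ are resonant when $\zeta=E_P-\omega$ equals $\epsilon_k+\Omega_\pm$ or $\epsilon_k-\Omega_\pm$. The latter never exceeds $2|\Delta|$. For $\zeta>2|\Delta|$ and a long pulse, these modes therefore contribute

$$
\frac{E_P^2}{2n_1}\sum_\pm\int d\epsilon\,2\rho(2\epsilon)\,\frac{\delta(\zeta-\epsilon-\Omega_\pm)}{4\Omega_\pm^2}. \tag{S13}
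$$

The evolution time enters each resonant amplitude only as a phase and drops out. The delta function sets

$$
\epsilon=\frac{\zeta^2}{2(\zeta\pm\Delta)},\qquad\Omega_\pm=\frac{\zeta(\zeta\pm2\Delta)}{2(\zeta\pm\Delta)},\qquad\frac{d\epsilon}{d\zeta}=\frac{\Omega_\pm}{\zeta\pm\Delta}.
$$

Substituting these into Eq. (S13), with $\zeta=x|E_P|$ and $|\Delta|=\eta|E_P|$, gives Eq. (9).
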